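\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage[centering, margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle #1\rangle}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\Lbb{\mathbb L}
\def\SH{\mathbb{SH}}
\def\Bc{\mathcal B}
\def\Dc{\mathcal D}
\def\Fc{\mathcal F}
\def\Oc{\mathcal O}
\def\Tc{\mathcal T}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}

\begin{document}

\title{Genus 2 spherical DAHA and the quiver $X_7$: \\ a short proof of the embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arthamonov, Chekhov, Di Francesco, Kedem, Schrader, Shapiro and Shapiro that the genus 2 spherical DAHA embeds into the quantum universally Laurent algebra of type $X_7$, equivariantly for the mapping class group. The key point is that, in a suitable chart, a product of three Dehn twists is a single mutation followed by a relabelling. The required mutations fit into a table of nine rows, and the Laurent property is deduced from equivariance.
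\end{abstract}

\maketitle

\section{Introduction}

The spherical double affine Hecke algebra (DAHA) of type $A_1$ has one generator for each of the two basic cycles on a torus, and it carries an action of $SL(2,\Z)$, see~\cite{Che05}. In~\cite{AS19}, Arthamonov and Shakirov introduced its counterpart $\SH$ for the closed surface of genus~2. This algebra is generated by six $q$-difference operators attached to a closed chain of curves $A_1,B_2,A_3,B_1,A_2,B_3$, and the mapping class group $\Gamma_{2,0}$ acts on it by automorphisms. Cooke and Samuelson~\cite{CS21} identified a specialization of $\SH$ with the skein algebra of the surface. On the geometric side, Chekhov and M.~Shapiro~\cite{CS23} described the genus 2 Teichm\"uller space by means of the exceptional quiver $X_7$.

The two subjects were joined in~\cite{ACD+24}, whose main theorem embeds $\SH$ equivariantly into a cover of the quantum universally Laurent algebra of $X_7$. The proof given there has three ingredients. The two algebras are compared through a faithful representation in the basis of Whittaker polynomials. The Laurent property for the $B$-cycles is taken from earlier work on $GL_n$. Finally, the $A$-cycles are reached from the $B$-cycles by two cluster transformations, of five and six mutations, whose effect on the generators is reported as the outcome of a calculation.

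In this note we prove the same result, Theorem~\ref{thm:main}, without these ingredients. The main idea is to work in the chart obtained by mutating the central vertex of $X_7$. There the product of the inverse Dehn twists along $B_2$, $B_3$ and $A_1$ is one mutation followed by a relabelling. The elements we have to follow are sums over short lattice paths, and their mutations can be read off the quiver; Table~\ref{tab} contains all that we need. The Laurent property then comes from equivariance, because the twists and relabellings carry every chart to one of just two. Injectivity holds because a generic quantum torus is simple. Apart from standard formal properties of quantum tori and mutations, the only result we import is the action of $\Gamma_{2,0}$ on $\SH$, which is needed to state the theorem.

The cluster elements $L_{A_i}$, $L_{B_i}$, the twists along the $B$-cycles, and the decomposition~\eqref{eq:OA-H} into one-variable operators are taken from~\cite{ACD+24}, which builds on~\cite{CS23}. Lemma~\ref{lem:H} is the rank one case of the realization of the quantum $Q$-system due to Di Francesco and Kedem~\cite{DFK18}. The two-element mutation class of $X_7$ was found by Derksen and Owen~\cite{DO08}. Our transformation $\psi$ is, up to conventions, a generator of the cluster modular group studied by Ishibashi~\cite[Example 2.26]{Ish19}, \cite{Ish20}. Mutating path sums by inserting and deleting vertices is a device familiar from cluster realizations of quantum groups~\cite{SS19, Ip18}. What we add is the action of $\psi$ on the six generators, and the observation that it yields both equivariance and the Laurent property.

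Section~\ref{sec:ops} treats the difference operators, Section~\ref{sec:qcv} sets up the rule for mutating paths, and Section~\ref{sec:X7} contains the proof. We do not revisit the application to genus 2 Macdonald polynomials given in~\cite{ACD+24}.

\section{Difference operators in genera 0 and 2}
\label{sec:ops}

Throughout, $\K=\C(q^{\frac12},t)$, $\mathbf i=\sqrt{-1}$, and
$$
[X,Y]_q=\frac{q^{\frac12}XY-q^{-\frac12}YX}{q-q^{-1}}.
$$

\subsection{Genus 0}
Let $T$ be the shift $x\mapsto qx$. Put $B=x+x^{-1}$ and, for $n\in\Z$,
$$
D_n=\sum_{a=\pm1}\frac{x^{an}}{1-x^{2a}}\,T^a, \qquad H_n=\mathbf i\, q^{\frac{n-1}2}D_n.
$$

\begin{lemma}
\label{lem:H}
We have
\begin{align}
H_0H_1&=qH_1H_0, & H_0H_2&=1+qH_1^2, \label{eq:quad}\\
BH_n&=q^{\frac12}H_{n-1}+q^{-\frac12}H_{n+1}, & H_nB&=q^{-\frac12}H_{n-1}+q^{\frac12}H_{n+1}, \label{eq:lin}\\
[B,H_n]_q&=H_{n-1}, & [H_n,B]_q&=H_{n+1}. \label{eq:shift}
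\end{align}
\end{lemma}

\begin{proof}
Clearly $BD_n=D_{n-1}+D_{n+1}$ and $D_nB=q^{-1}D_{n-1}+qD_{n+1}$. This gives~\eqref{eq:lin}, and hence~\eqref{eq:shift}. Next,
$$
qD_1D_{n-1}-D_0D_n=\sum_{a,b=\pm1}\frac{(qx^a-q^{ab}x^b)\,(q^{ab}x^b)^{n-1}}{(1-x^{2a})(1-q^{2ab}x^{2b})}\,T^{a+b}
=\sum_{a=\pm1}\frac{(qx^a)^{2-n}}{1-x^{2a}},
$$
since the terms with $a=b$ vanish. The last sum is $0$ for $n=1$ and $1$ for $n=2$, which is~\eqref{eq:quad}.
\end{proof}

\subsection{Genus 2}
Let $\Dc$ be the skew field of fractions of the ring $\K(x_1,x_2,x_3)[T_1^{\pm1},T_2^{\pm1},T_3^{\pm1}]$ of $q$-difference operators. For $\{i,j,k\}=\{1,2,3\}$ set $\Oc_{B_i}=x_i+x_i^{-1}$ and
$$
\Oc_{A_i}=\sum_{a,b=\pm1}ab\,\frac{(1-tx_j^ax_k^bx_i)(1-tx_j^ax_k^bx_i^{-1})}{tx_j^ax_k^b(x_j-x_j^{-1})(x_k-x_k^{-1})}\,T_j^aT_k^b.
$$
Our $x_i$ and $B_i$ are the $x_{jk}$ and $B_{jk}$ of~\cite{ACD+24}. The \emph{genus 2 spherical DAHA} $\SH$ is the $\K$-algebra generated by these six operators. By~\cite[Section 4]{AS19}, the group $\Gamma_{2,0}$ acts on $\SH$ by $\K$-algebra automorphisms.\footnote{The parameters $q,t$ of~\cite{AS19} are the squares of ours. The action is constructed there on the image of $\SH$ in its polynomial representation, which is faithful; see for instance~\cite[Lemma 4.2]{Sar26}.} The Dehn twists $a_i$, $b_i$ along $A_i$, $B_i$, which generate $\Gamma_{2,0}$, act by
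\begin{equation}
\label{eq:twists}
a_i(\Oc_{B_j})=[\Oc_{B_j},\Oc_{A_i}]_q, \qquad b_i(\Oc_{A_j})=[\Oc_{A_j},\Oc_{B_i}]_q \qquad (j\ne i),
\end{equation}
and each of them fixes the remaining four generators.

Write $H_n^{(i)}$ for $H_n$ in the variable $x_i$. Since $a\,x^a(x-x^{-1})=x^{2a}-1$, expanding the numerator of $\Oc_{A_i}$ gives
\begin{equation}
\label{eq:OA-H}
\Oc_{A_i}=c\,H_0^{(j)}H_0^{(k)}+\Oc_{B_i}H_1^{(j)}H_1^{(k)}+c^{-1}H_2^{(j)}H_2^{(k)}, \qquad c=-qt^{-1}.
\end{equation}

The next lemma will let us carry the relations of $\Gamma_{2,0}$ over to the cluster side.

\begin{lemma}
\label{lem:field}
Any skew subfield of $\Dc$ containing $\SH$ contains $H_m^{(j)}H_n^{(k)}$ for $j\ne k$ and $m,n\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let $V$ be the left span of these four operators over the field $\K(\Oc_{B_1},\Oc_{B_2},\Oc_{B_3})$. By~\eqref{eq:lin} and~\eqref{eq:OA-H}, $V$ contains the four elements $\Oc_{A_i}\Oc_{B_j}^m\Oc_{B_k}^n$ of $\SH$, where $m,n\in\{0,1\}$. The coefficient of $T_j^aT_k^b$ in such an element is its nonzero coefficient in $\Oc_{A_i}$, multiplied by
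$$
(q^ax_j+q^{-a}x_j^{-1})^m\,(q^bx_k+q^{-b}x_k^{-1})^n.
$$
These multipliers form a tensor product of two invertible Vandermonde matrices. So the four elements are linearly independent, and therefore span $V$.
\end{proof}

\section{Quantum cluster varieties}
\label{sec:qcv}

\subsection{Charts and mutations}
Our conventions agree with~\cite{ACD+24}; for background see~\cite{FG09}. A quiver $R$ determines a lattice $\La$ with a basis $\{e_u\}$ indexed by the vertices. It carries the skew form $(e_u,e_v)=\eps_{uv}$, where $\eps_{uv}$ is the signed number of arrows $u\to v$. To allow square roots we use the cover
$$
\widetilde\La=\big\{\la\in\tfrac12\La \;\big|\; (\la,\La)\subset\Z\big\}.
$$
The \emph{chart} $\Tc_R$ is the $\Z[q^{\pm\frac12}]$-algebra with basis $Y_\la$, $\la\in\widetilde\La$, and product $Y_\la Y_{\la'}=q^{-(\la,\la')}Y_{\la+\la'}$. We write $\Fc_R$ for the skew field of fractions of $\C\otimes\Tc_R$.

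Fix a vertex $v$, and call the integer $(\la,e_v)$ the \emph{height} of $\la$. The mutated quiver $\mu_vR$ is the quiver of the basis
\begin{equation}
\label{eq:basis}
e_v'=-e_v, \qquad e_u'=e_u+\max(\eps_{uv},0)\,e_v \quad (u\ne v).
\end{equation}
The \emph{mutation} $\mu_v\colon\Fc_R\to\Fc_{\mu_vR}$ conjugates by $\Psi(Y_{-e_v})$, where $\Psi(Y)=\prod_{n\geq0}(1+q^{2n+1}Y)^{-1}$, and then rewrites exponents in the basis~\eqref{eq:basis}. Thus for $\la$ of height $m$,
\begin{equation}
\label{eq:mut}
\mu_v(Y_\la)=Y_\la\,\Psi(q^{-2m}Y_{-e_v})\,\Psi(Y_{-e_v})^{-1}.
\end{equation}
Mutations are involutive, and $\sigma\mu_v=\mu_{\sigma(v)}\sigma$ for any relabelling $\sigma$ of the vertices. A \emph{cluster transformation} is a composite of mutations and relabellings. Those which return $R$ to itself form the \emph{cluster modular group}. This group acts on the \emph{universally Laurent algebra}, which consists of the elements of $\Tc_R$ that remain in the corresponding chart after any sequence of mutations.

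\begin{lemma}
\label{lem:rule}
{\rm(1)} The mutation $\mu_v$ acts by
$$
Y_\la\mapsto Y_\la, \qquad Y_\la\mapsto Y_\la+Y_{\la-e_v}, \qquad Y_{\la-e_v}+Y_\la\mapsto Y_\la
$$
for $\la$ of height $0$, $-1$ and $1$ respectively.

{\rm(2)} If $f\in\Tc_R$ and $\mu_v(f)$ is a Laurent polynomial over $\C(q^{\frac12})$, then $\mu_v(f)\in\Tc_{\mu_vR}$.
\end{lemma}

\begin{proof}
In the three cases of (1), the ratio of the $\Psi$'s in~\eqref{eq:mut} equals $1$, $1+qY_{-e_v}$ and $(1+q^{-1}Y_{-e_v})^{-1}$, while $Y_{\la-e_v}=q^{-m}Y_\la Y_{-e_v}$. For every $m$ the ratio is a power series in $Y_{-e_v}$ over $\Z[q^{\pm1}]$, which gives (2).
\end{proof}

\subsection{Path sums}
\label{sec:paths}
A word $u_1\cdots u_n$ in the vertices determines a path $\la_0,\dots,\la_n$ with steps $\la_r-\la_{r-1}=e_{u_r}$, centred so that $\la_n=-\la_0$. We put
$$
\w{u_1\cdots u_n}=Y_{\la_0}+Y_{\la_1}+\dots+Y_{\la_n}.
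$$
Parentheses around two consecutive letters $u_ru_{r+1}$ mean that these steps may be taken in either order, so that the sum has one more term, with exponent $\la_{r-1}+e_{u_{r+1}}$.

Heights along a path are read off the quiver: the letter $u$ changes the height by $\eps_{uv}$, and the first and last heights are opposite. Suppose that all heights lie in $\{-1,0,1\}$, and that each point of height $1$ lies on exactly one step $e_v$. Then Lemma~\ref{lem:rule}(1) gives the following rule for $\mu_v$:
\begin{quote}
\emph{Insert $\la-e_v$ after each point $\la$ of height $-1$, and delete the initial point of each step $e_v$ at height $1$.}
\end{quote}

\section{The cluster variety of type $X_7$}
\label{sec:X7}

\subsection{Two quivers}
Let $Q$ be the quiver $X_7$. It consists of three \emph{petals} $7\to 2i\rightrightarrows 2i-1\to7$, where $i=1,2,3$. The quiver $Q'=\mu_7Q$ has arrows
$$
2i\to7\to 2i-1, \qquad 2i\to 2i-1, \qquad 2i-1\to 2j \quad (j\ne i),
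$$
see Figure~\ref{fig}. The group $S_3$ acts on both quivers by permuting the petals.

\begin{figure}[ht]
\begin{tikzpicture}[every node/.style={circle, draw, inner sep=1.5pt, font=\footnotesize}, >=latex, thick]
\foreach \v/\a in {1/180, 2/120, 3/60, 4/0, 5/-60, 6/-120} {\node (p\v) at (\a:1.7) {\v};}
\node (p7) at (0,0) {7};
\foreach \x/\y in {2/1, 4/3, 6/5} {\draw[->] (p7) -- (p\x); \draw[->] (p\y) -- (p7);
\draw[->] (p\x) to[bend left=10] (p\y); \draw[->] (p\x) to[bend right=10] (p\y);}
\begin{scope}[xshift=6cm]
\foreach \v/\a in {1/180, 2/120, 3/60, 4/0, 5/-60, 6/-120} {\node (r\v) at (\a:1.7) {\v};}
\node (r7) at (0,0) {7};
\foreach \x/\y in {2/7, 4/7, 6/7, 7/1, 7/3, 7/5, 2/1, 4/3, 6/5, 1/6, 3/2, 5/4} {\draw[->] (r\x) -- (r\y);}
\foreach \x/\y in {1/4, 3/6, 5/2} {\draw[->] (r\x) to[bend left=30] (r\y);}
\end{scope}
\end{tikzpicture}
\caption{The quivers $Q$ and $Q'$.}
\label{fig}
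\end{figure}

The transposition $(1\,2)$ takes $\mu_1Q$ back to $Q$. The quiver $\mu_1Q'$ has arrows
$$
1,3,5\to2\to4,6,7; \qquad 1\to7,\quad 3\to6,\quad 5\to4; \qquad 4\to1,3,\quad 6\to1,5,\quad 7\to3,5,
$$
so the permutation $\pi=(1\,2\,7)(3\,6\,5\,4)$ takes it back to $Q'$. We obtain elements of the cluster modular group of $Q$:
$$
\beta_i=(2i-1\;\;2i)\circ\mu_{2i-1}, \qquad \psi=\mu_7\circ\pi\mu_1\circ\mu_7.
$$
Note that $\psi$ commutes with the exchange $(3\,5)(4\,6)$ of the second and third petals.

The vector $z=e_7+\frac12(e_1+\dots+e_6)$ lies in the kernel of the form for $Q$. So $Y_z$ is central, and it remains a monomial in every chart. We set
$$
t=-qY_z^{-1},
$$
which makes $\K$ a central subfield of $\Fc_Q$. Let $\Lbb$ be the universally Laurent algebra of $Q$. Its extension of scalars $\Lbb_\K$ is the $\K$-span of $\Lbb$ in $\Fc_Q$.

The trace functions of~\cite{ACD+24} are the following elements of $\Tc_Q$, where $\nu=e_7+\frac12(e_1+e_2+e_3+e_5)$:
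\begin{equation}
\label{eq:L}
\begin{aligned}
L_{B_1}&=Y_{-\frac12(e_1+e_2)}+Y_{\frac12(e_2-e_1)}+Y_{\frac12(e_1+e_2)},\\
L_{A_1}&=Y_\nu+L_{B_1}Y_{\frac12(e_3+e_5)}+Y_{-\nu}(1+qY_{e_3})(1+qY_{e_5}),
\end{aligned}
\end{equation}
together with their images $L_{B_i}$, $L_{A_i}$ under $S_3$. We have $(-\nu,e_3)=(-\nu,e_5)=1$, and $e_u$, $e_{u'}$ are orthogonal when $u,u'\leq6$ lie in different petals. Hence all terms in~\eqref{eq:L} have coefficient $1$ after multiplying out, and
$$
L_{B_1}=\w{21}, \qquad L_{A_1}=\w{(35)7217}.
$$
For $i\ne j$ put $C_{ij}=\beta_j(L_{A_i})$.

\begin{lemma}
\label{lem:table}
{\rm(1)} The transformations $\beta_i$ and $\psi$ fix $t$, and $\beta_i(L_{B_i})=L_{B_i}$.

{\rm(2)} The elements $\mu_7(L_{A_i})$ and $\mu_7(L_{B_i})$ lie in $\Tc_{Q'}$.

{\rm(3)} For $\{j,k\}=\{2,3\}$ we have
$$
\psi(L_{B_1})=L_{B_1}, \qquad \psi(L_{B_j})=C_{1k}, \qquad \psi(C_{1j})=L_{B_j}, \qquad \psi(L_{A_j})=C_{jk}.
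$$
\end{lemma}

\begin{proof}
We use four mutations. Besides $e'_v=-e_v$, they change the following basis vectors:
$$
\begin{array}{llll}
(Q,1)\colon & e_2'=e_2+2e_1; &\qquad (Q,7)\colon & e_u'=e_u+e_7 \text{ for } u=1,3,5;\\[2pt]
(Q,5)\colon & e_6'=e_6+2e_5; &\qquad (Q',1)\colon & e_u'=e_u+e_1 \text{ for } u=2,7.
\end{array}
$$
It follows that $\beta_1$ preserves $z$, that $z$ is half the sum of the basis vectors of $Q'$, and that $\pi\mu_1$ preserves this sum. So $t$ is fixed.

Table~\ref{tab} applies the rule of Section~\ref{sec:paths}. In each row the new steps are vectors of the new basis, and their labels spell the image. The new path is again centred: its endpoints are unchanged, except in row (b), where they move by $e_5$ and $-e_5$.

\begin{table}[ht]
\small
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l|l|l}
& R,\,v & \text{element} & \text{heights} & \text{steps of the new path} & \text{image}\\ \hline
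\text{(a)} & Q,\,1 & \w{21} & -1,1,1 & -e_1,\ e_2+2e_1 & \w{12}\\
\text{(b)} & Q,\,5 & \w{(35)7217} & 1,(1,1),1,0,0,0,-1 & e_3,\ e_7,\ e_2,\ e_1,\ e_7,\ -e_5 & \w{372175}\\ \hline
\text{(c)} & Q,\,7 & \w{21} & 0,-1,0 & e_2,\ -e_7,\ e_1+e_7 & \w{271}\\
\text{(d)} & Q,\,7 & \w{372176} & 0,1,1,0,1,1,0 & e_3+e_7,\ e_2,\ e_1+e_7,\ e_6 & \w{3216}\\
\text{(e)} & Q,\,7 & \w{(35)7217} & -1,(0,0),1,1,0,1,1 & -e_7,\ (e_3+e_7,\ e_5+e_7),\ e_2,\ e_1+e_7 & \w{7(35)21}\\ \hline
\text{(f)} & Q',\,1 & \w{271} & -1,0,1,1 & -e_1,\ e_2+e_1,\ e_7+e_1 & \w{127}\\
\text{(g)} & Q',\,1 & \w{473} & 0,-1,0,0 & e_4,\ -e_1,\ e_7+e_1,\ e_3 & \w{4173}\\
\text{(h)} & Q',\,1 & \w{5214} & 0,0,1,1,0 & e_5,\ e_2+e_1,\ e_4 & \w{524}\\
\text{(i)} & Q',\,1 & \w{7(15)43} & 0,1,(1,1),1,0,0 & e_7+e_1,\ e_5,\ e_4,\ e_3 & \w{7543}
\end{array}
$$
\caption{Mutations of path sums. Parenthesized heights belong to the two possible midpoints of a parenthesized pair of steps.}
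\label{tab}
\end{table}

Row (a) completes the proof of (1), and rows (c) and (e) give (2). Row (b) shows that $C_{13}=\w{372176}$. By rows (c)--(e) and the $S_3$-symmetry, $\mu_7$ acts by
$$
\begin{aligned}
L_{B_1}&\mapsto\w{271}, &\qquad L_{B_2}&\mapsto\w{473}, &\qquad L_{A_2}&\mapsto\w{7(15)43},\\
C_{13}&\mapsto\w{3216}, & C_{12}&\mapsto\w{5214}, & C_{23}&\mapsto\w{1436}.
\end{aligned}
$$
Now $\pi$ takes the images in rows (f)--(i) to $\w{271}$, $\w{3216}$, $\w{473}$ and $\w{1436}$. This is (3) for $j=2$. The case $j=3$ follows by exchanging the second and third petals.
\end{proof}

\subsection{Cylinders}
Each petal will account for one of the variables $x_i$. Let $\La^\sharp$ be the lattice with basis $z,\frac12e_1,\dots,\frac12e_6$. Then $\widetilde\La$ is the sublattice on which the sum of the last six coordinates is even. Let $\Tc^\sharp$ be the quantum torus of $\La^\sharp$ with scalars extended to $\K$, where again $Y_z=c=-qt^{-1}$. Put
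$$
h_0^{(i)}=Y_{-\frac12e_{2i}}, \qquad h_1^{(i)}=Y_{\frac12e_{2i-1}}, \qquad h_2^{(i)}=Y_{\frac12e_{2i}}(1+qY_{e_{2i-1}}).
$$

\begin{prop}
\label{prop:rho}
There is an injective $\K$-algebra homomorphism $\rho\colon\Tc^\sharp\to\Dc$ such that $\rho(h_n^{(i)})=H_n^{(i)}$ for $n=0,1,2$, $\rho(L_{B_i})=\Oc_{B_i}$ and $\rho(L_{A_i})=\Oc_{A_i}$.
\end{prop}

\begin{proof}
The algebra $\Tc^\sharp$ is presented by invertible generators $h_0^{(i)}$, $h_1^{(i)}$, which satisfy $h_0h_1=qh_1h_0$ within a petal and commute otherwise. By~\eqref{eq:quad}, sending them to $H_0^{(i)}$, $H_1^{(i)}$ defines a homomorphism $\rho$. Conjugation by the generators acts on distinct monomials by distinct characters. Hence a nonzero ideal of $\Tc^\sharp$ contains a monomial, which is a unit, and so $\rho$ is injective.

Within the $i$-th petal we have
$$
h_0h_2=1+qh_1^2, \qquad L_{B_i}h_1=q^{\frac12}h_0+q^{-\frac12}h_2.
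$$
Comparing with~\eqref{eq:quad} and~\eqref{eq:lin}, we get $\rho(h_2^{(i)})=H_2^{(i)}$ and $\rho(L_{B_i})=\Oc_{B_i}$. Finally, since $\nu=z-\frac12(e_4+e_6)$, formula~\eqref{eq:L} reads
$$
L_{A_1}=c\,h_0^{(2)}h_0^{(3)}+L_{B_1}h_1^{(2)}h_1^{(3)}+c^{-1}h_2^{(2)}h_2^{(3)}.
$$
By~\eqref{eq:OA-H} its image is $\Oc_{A_1}$, and the same holds for $A_2$ and $A_3$.
\end{proof}

We use $\rho$ to identify the fraction field of $\Tc^\sharp$, and its subfield $\Fc_Q$, with skew subfields of $\Dc$. By~\eqref{eq:shift}, the former contains $H_n^{(i)}$ for all $n\in\Z$.

\begin{lemma}
\label{lem:B}
The transformations $\beta_1,\beta_2,\beta_3$ commute. Each $\beta_j$ fixes $L_{A_j}$ and all the $L_{B_i}$, and for $i\ne j$
$$
\beta_j(L_{A_i})=[L_{B_j},L_{A_i}]_q, \qquad \beta_j^{-1}(L_{A_i})=[L_{A_i},L_{B_j}]_q.
$$
\end{lemma}

\begin{proof}
The lattice $\La^\sharp$ pairs integrally with $e_{2j-1}$, so the formulas defining $\beta_j$ extend it to the fraction field of $\Tc^\sharp$. It fixes $t$, $L_{B_j}$ and the generators of the other two petals. It sends $h_1^{(j)}$ to $h_0^{(j)}$, because $\frac12e_{2j-1}$ has height zero. By~\eqref{eq:shift}, it therefore sends $H_n^{(j)}$ to $H_{n-1}^{(j)}$ for every $n$. Hence the $\beta_j$ commute, and the remaining claims follow from~\eqref{eq:OA-H} and~\eqref{eq:shift}.
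\end{proof}

\subsection{Closed surface of genus 2}
Define
$$
\alpha_1=\beta_2^{-1}\beta_3^{-1}\psi.
$$
It commutes with the exchange of the second and third petals. We let $\alpha_2$, $\alpha_3$ be its corresponding conjugates under $S_3$.

\begin{lemma}
\label{lem:A}
Each $\alpha_i$ fixes $L_{B_i}$ and all the $L_{A_j}$, and for $j\ne i$
$$
\alpha_i(L_{B_j})=[L_{A_i},L_{B_j}]_q, \qquad \alpha_i^{-1}(L_{B_j})=[L_{B_j},L_{A_i}]_q.
$$
\end{lemma}

\begin{proof}
Take $i=1$ and $\{j,k\}=\{2,3\}$. Apply $\beta_j^{-1}\beta_k^{-1}$ to the four identities of Lemma~\ref{lem:table}(3). By Lemma~\ref{lem:B} they become
$$
\alpha_1(L_{B_1})=L_{B_1}, \qquad \alpha_1(L_{B_j})=\beta_j^{-1}(L_{A_1}), \qquad \alpha_1(C_{1j})=L_{B_j}, \qquad \alpha_1(L_{A_j})=L_{A_j}.
$$
Since $\beta_j^{-1}(L_{A_1})=[L_{A_1},L_{B_j}]_q$ and $C_{1j}=[L_{B_j},L_{A_1}]_q$, only $\alpha_1(L_{A_1})$ remains to be found. We have $L_{A_1}=\beta_j([L_{A_1},L_{B_j}]_q)=[C_{1j},L_{B_j}]_q$, and therefore
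$$
\alpha_1(L_{A_1})=[L_{B_j},\beta_j^{-1}(L_{A_1})]_q=\beta_j^{-1}([L_{B_j},L_{A_1}]_q)=L_{A_1}. \qedhere
$$
\end{proof}

\begin{prop}
\label{prop:laurent}
The elements $L_{A_i}$ and $L_{B_i}$ belong to $\Lbb$.
\end{prop}

\begin{proof}
Let $\Bc$ be the $\C(q^{\frac12})$-algebra they generate, and let $\Bc'=\mu_7(\Bc)$. Both algebras consist of Laurent polynomials over $\C(q^{\frac12})$, the second by Lemma~\ref{lem:table}(2). By Lemmas~\ref{lem:B} and~\ref{lem:A}, $\Bc$ is preserved by $\beta_i^{\pm1}$ and $\alpha_1^{\pm1}$, and hence by $\psi^{\pm1}$. It is also preserved by $S_3$.

We claim that every mutation $\mu_v$ takes each of the pairs $(Q,\Bc)$, $(Q',\Bc')$ to a relabelled copy of one of them. By the $S_3$-symmetry we may assume $v\in\{1,2,7\}$. The mutation $\mu_7$ exchanges the two pairs. For $v=1,2$ the claim follows from the identities
$$
\begin{aligned}
(1\,2)\mu_1&=\beta_1, &\qquad (1\,2)\mu_2&=\beta_1^{-1} &\qquad&\text{on } \Fc_Q,\\
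\pi\mu_1&=\mu_7\psi\mu_7, & \pi^{-1}\mu_2&=\mu_7\psi^{-1}\mu_7 &&\text{on } \Fc_{Q'}.
\end{aligned}
$$
By induction, the six elements remain Laurent polynomials over $\C(q^{\frac12})$ along any sequence of mutations. Lemma~\ref{lem:rule}(2), applied at each step, shows that their coefficients stay in $\Z[q^{\pm\frac12}]$.
\end{proof}

\begin{theorem}[\cite{ACD+24}]
\label{thm:main}
The assignments $a_i\mapsto\alpha_i^{-1}$, $b_i\mapsto\beta_i^{-1}$ define an action of $\Gamma_{2,0}$ on $\Lbb$ by cluster transformations fixing $t$. The assignments
$$
\Oc_{A_i}\longmapsto L_{A_i}, \qquad \Oc_{B_i}\longmapsto L_{B_i}
$$
define an injective $\Gamma_{2,0}$-equivariant homomorphism of $\K$-algebras $\iota\colon\SH\to\Lbb_\K$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rho}, $\rho$ maps the $\K$-algebra generated by the $L_{A_i}$ and $L_{B_i}$ isomorphically onto $\SH$. Let $\iota$ be the inverse map. Its image lies in $\Lbb_\K$ by Proposition~\ref{prop:laurent}. Comparing Lemmas~\ref{lem:B} and~\ref{lem:A} with~\eqref{eq:twists}, we find $\iota\circ a_i=\alpha_i^{-1}\circ\iota$ and $\iota\circ b_i=\beta_i^{-1}\circ\iota$.

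It remains to check the relations of $\Gamma_{2,0}$. A word in the $a_i^{\pm1}$, $b_i^{\pm1}$ which is trivial in $\Gamma_{2,0}$ gives a cluster transformation $\phi$ fixing $\iota(\SH)$ pointwise. The fixed points of $\phi$ form a skew subfield of $\Fc_Q$. By Lemma~\ref{lem:field}, it contains all the monomials $h_m^{(j)}h_n^{(k)}$ with $j\ne k$ and $m,n\in\{0,1\}$. As there are three petals, the exponents of these monomials, together with $z$, generate the even sublattice $\widetilde\La\subset\La^\sharp$. Hence $\phi$ is the identity.
\end{proof}

\begin{remark}
We compare conventions with~\cite[Section 4.3]{ACD+24}; this is not needed for the proof. The last paragraph above shows that a cluster transformation fixing $t$ is determined by its values on the six trace functions. So our twists are the only ones with the properties in Theorem~\ref{thm:main}. In \emph{loc.\ cit.}\ the twist along $B_i$ is written as $\beta_i$; by Lemma~\ref{lem:B}, it is the inverse that matches~\eqref{eq:twists}.

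The formula~\eqref{eq:L} for $L_{A_i}$ arises there as $\gamma^{-1}(L_{B_i})$, where $\gamma=(1\,2)(3\,4)(5\,6)\circ\mu_7\mu_5\mu_3\mu_1\mu_7$. The rule of Section~\ref{sec:paths} confirms this. The three middle mutations commute, and
$$
L_{A_1}\overset{\mu_7}\longmapsto\w{7(35)21}\overset{\mu_3}\longmapsto\w{7521}\overset{\mu_5}\longmapsto\w{721}\overset{\mu_1}\longmapsto\w{172}\overset{\mu_7}\longmapsto\w{12},
$$
which the final relabelling turns into $L_{B_1}$.
\end{remark}

\end{document}
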